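\documentclass[a4paper,11pt]{amsart}

\usepackage[british]{babel}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{enumitem}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\abs}[1]{\left|#1\right|}
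\newcommand{\norm}[1]{{\left\|#1\right\|}}

\title[Essential spectrum in Sinai billiards]{Almost every Sinai billiard has unavoidable essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Smooth Sinai billiards with finite horizon are considered.
    For almost every table, the generating function of the correlations of typical smooth observables has no meromorphic extension to a disc of radius larger than \(e^{\chi}\), where \(\chi\) is the entropy.
    Hence the transfer operator has essential spectral radius at least \(e^{-\chi}\) on every Banach space of distributions which contains the smooth functions.
    The proof isolates one grazing trajectory by taking a mixed difference over many nearby tables.
    An example shows that, on surfaces, failing to be Markov is not by itself enough to cause essential spectrum.
\end{abstract}

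\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

The correlations of a smooth uniformly hyperbolic map can be described, to any exponential precision, by finitely many resonances~\cite{GL06,BT07}.
A similar theory exists for open dispersing billiards whose trapped trajectories never graze~\cite{CP22}.
In a Sinai billiard grazing collisions are always present and they make the collision map discontinuous.
Correlations still decay exponentially~\cite{Young98} and the transfer operator has a spectral gap on suitable spaces of distributions~\cite{DZ11,DL26}, but no known construction makes the essential spectrum arbitrarily small.
Is this a shortcoming of the spaces or a property of the billiard?

Butterley, Canestrari and Jain~\cite{BCJ22} showed that a non-Markov interval map has a disc of essential spectrum on every space with norm stronger than \(L^\infty\).
Butterley, Canestrari and Castorrini~\cite{BCC23} treated a class of surface maps, for norms stronger than \(L^\infty\) or \(BV\), and Butterley and Smania~\cite{BS25} allowed certain spaces of unbounded functions on the interval.
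Natural boundaries are known for zeta and susceptibility functions in dimension one~\cite{FLP94,BMS14}, and were predicted more widely by Dahlqvist~\cite{Dahlqvist96}.
Question~2 of~\cite{BCC23} asks for a lower bound on the essential spectral radius of a Sinai billiard which is valid on any useful Banach space.

We answer this question for almost every \(\cC^\infty\) table (Theorem~\ref{thm:main}).
The bound is \(e^{-\chi}\), with \(\chi\) the entropy of the smooth invariant measure, and it comes from a property of the correlations themselves.
We do not prove it for every table.
Indeed discontinuity alone cannot be the reason for such a bound.
Theorem~\ref{thm:example} gives a non-Markov piecewise expanding surface map with arbitrarily small essential spectral radius, which answers Question~1 of~\cite{BCC23} in the negative.

The arguments of \cite{BCJ22,BCC23} measure the jump of a function across a discontinuity.
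Nothing like this is continuous on a space of distributions of unknown order.
Up to time \(n\) we may only use observables of width \(e^{-o(n)}\), and these see exponentially many singularities whose contributions might cancel.
We vary the table instead.
Take a trajectory which grazes a scatterer halfway along, and put \(D\) small bumps on the boundary at some of its collisions.
The alternating sum of the correlations over the \(2^D\) resulting tables sees only trajectories which visit every bump.
The bumps can be placed so that the only way to visit them all in the time available is to follow the chosen trajectory.
For all but one of the tables this route is blocked by the grazed scatterer.
What remains is a single term of definite sign, and it is too large to be explained by resonances.

The step from a set of positive measure to a mixed difference is the Cauchy--Schwarz argument behind Erd\H{o}s's box theorem~\cite{Erdos64} and the decoupling of Costello, Tao and Vu~\cite{CTV06}.
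Two questions are left open.

\begin{question}[exceptional tables]
    Is there a smooth Sinai billiard with a full resonance spectrum?
\end{question}

\begin{question}[optimal radius]
    What is the exact radius of meromorphy for a typical table?
    We have no reason to believe that \(e^{\chi}\) is sharp.
\end{question}

Section~\ref{sec:results} states the results and reduces Theorem~\ref{thm:main} to two propositions.
Section~\ref{sec:discuss} discusses the geometry of typical trajectories.
The two propositions are proved in Sections~\ref{sec:abstract} and~\ref{sec:mixed}, and the example is in Section~\ref{sec:example}.

\section{Settings and results}
\label{sec:results}

Let \(\bS\) be a finite disjoint union of circles \(\bR/2\pi\bZ\) and let \(\nn(\alpha)=(\cos\alpha,\sin\alpha)\).
A real function \(H\in\cC^\infty(\bS)\) with \(H+H''>0\) is the support function of a finite family of convex bodies.
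The boundary point with outer normal \(\nn(\alpha)\) is \(q(\alpha)=H\nn+H'\nn'\) and the curvature there is \(\cK=(H+H'')^{-1}\).
The \(\bZ^2\)-translates of these bodies are the \emph{scatterers}.
We call \(H\) a \emph{table} if the scatterers are pairwise disjoint and every sufficiently long segment meets the interior of one of them.
Tables form an open subset of \(\cC^\infty(\bS)\).

The collision map \(T\) acts on \(\cM=\bS\times[-\frac\pi2,\frac\pi2]\) and preserves \(d\mu=\cK^{-1}\cos\varphi\,d\alpha\,d\varphi\), which we do not normalise.
Its transfer operator is \(\cL f=f\circ T^{-1}\).
Let \(\chi>0\) be the Lyapunov exponent, which equals the entropy of the normalised measure~\cite{CM06}.
Let \(\cD\) be the Fr\'echet space of smooth functions supported in \(\{\abs\varphi\le1\}\) and put
\[
    C_t(f,g)=\int f\cdot g\circ T^t\,d\mu,\qquad f,g\in\cD,\quad t\ge0.
\]

To give a meaning to ``almost every'', fix a smooth \(\psi\), supported in \([-2,2]\), with \(\psi(s)=s\) on \([-1,1]\).
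For \(j\ge3\) let \(w_j=2\pi2^{-j}\) and \(A_j=\exp(-j\sqrt{\log\log j})\).
For \(k\) in the grid of mesh \(w_j\) in \(\bS\), define the \emph{bump} \(\psi_{j,k}(\alpha)=w_j\psi((\alpha-k)/w_j)\).
Given any \(H_0\in\cC^\infty(\bS)\), let
\[
    H_\xi=H_0+\sum\nolimits_{j,k}A_j\,\xi_{j,k}\,\psi_{j,k},
\]
where the \(\xi_{j,k}\) are independent and uniform in \([-1,1]\).
The series converges in \(\cC^\infty\).
We write \(\nu\) for the law of \(\xi\).

\begin{theorem}
    \label{thm:main}
    For every \(H_0\) and \(\nu\)-almost every \(\xi\) such that \(H_\xi\) is a table, the following holds.
    For a residual set of pairs \((f,g)\in\cD^2\), the series \(\sum_t z^tC_t(f,g)\) has no meromorphic extension to any disc \(\{\abs z<r\}\) with \(r>e^{\chi}\).
    Moreover, suppose that a Banach space \(\fB\) satisfies
    \begin{itemize}
        \item \(\cD\subset\fB\) and \(\cL\) extends to a continuous operator on \(\fB\);
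        \item for each \(g\in\cD\), the functional \(f\mapsto\int fg\,d\mu\) extends continuously to \(\fB\).
    \end{itemize}
    Then the essential spectral radius of \(\cL:\fB\to\fB\) is at least \(e^{-\chi}\).
\end{theorem}

\noindent
Since \(H_0\) is arbitrary, the exceptional tables form a shy set in the sense of Hunt, Sauer and Yorke~\cite{HSY92}.
Our second result is much more elementary.

\begin{theorem}
    \label{thm:example}
    Let \(c\in(0,1)\) be irrational, let \(\mathsf m=2\) on \([0,c)\) and \(\mathsf m=3\) on \([c,1)\), and define \(\cF(x,y)=(\mathsf m(y)x,2y)\) on \(\bT^2\).
    Then \(\cF\) is not Markov.
    Nevertheless its SRB transfer operator has arbitrarily small essential spectral radius on Banach spaces which contain \(\cC^\infty\) and are continuously embedded in \(BV\cap L^\infty\).
    For all but countably many \(c\), its zeta function has no meromorphic extension to a disc of radius larger than \(12\).
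\end{theorem}

Theorem~\ref{thm:main} is a consequence of two propositions.
The first turns meromorphic extension into a linear recurrence.
We denote by \(S\) the shift of sequences, \((SC)_t=C_{t+1}\).

\begin{proposition}
    \label{prop:abs}
    Let \(C_t\) be continuous bilinear forms on \(\cD\) with \(\sup_t\abs{C_t(f,g)}\) finite for each pair, and let \(0<\theta<1\).
    Suppose that, for a non-meagre set of pairs, \(\sum_tz^tC_t(f,g)\) extends meromorphically to a disc of radius larger than \(1/\theta\).
    Then there is \(N\) with the following property.
    For all \(f,g\in\cD\) there is a monic polynomial \(P\) of degree \(N\), with roots in the closed unit disc, such that
    \begin{equation}
        \label{eq:rec}
        \abs{(P(S)C)_t(f,g)}\le N\theta^t\norm f_{\cC^N}\norm g_{\cC^N}\quad\text{for all }t\ge0.
    \end{equation}
\end{proposition}

The second proposition produces correlations which violate such recurrences.
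For a large level \(j\) we write
\[
    w=w_j,\qquad R=\log\log j,\qquad n=\lfloor jR\rfloor .
\]
Both \(w\) and \(A_j\) are \(e^{-o(n)}\) and are smaller than any power of \(1/n\).

Given a table and a point \(\alpha_*\) of the first circle of \(\bS\), the \emph{tangent trajectory} is the one which touches the first scatterer at \(q_*=q(\alpha_*)\) with velocity \(\nn'(\alpha_*)\).
Its collisions are \(x_1,x_2,\dots\) after the tangency and \(x_{-1},x_{-2},\dots\) before it.
We write \(x_t=(\alpha_t,\varphi_t)\) and \(q_t=q(\alpha_t)\in\bT^2\).

\begin{definition}[cell, box, mixed difference]
    A \emph{cell} of level \(j\) is obtained by fixing all but \(D\le R^4\) coordinates of \(\xi\).
    The remaining ones are of level \(j\), and each ranges over a dyadic subinterval of \([-1,1]\) of length at least \(2^{-n^2}\).
    A \emph{box} in the cell is a choice of two values for each of these coordinates.
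    It is \emph{\(\rho\)-wide} if the two values always differ by at least \(\rho\) times the length of the interval.
    Its corners are tables, indexed by \(e\in\{0,1\}^D\), with correlations \(C^e_t\).
    Its \emph{mixed difference} is \(\Delta_t=\sum_e(-1)^{\abs e}C_t^e\).
\end{definition}

\begin{proposition}
    \label{prop:cell}
    Fix \(\epsilon>0\) and \(N\), and put \(\rho=e^{-\epsilon n}\).
    Choose \(\xi\) according to \(\nu\) and \(\alpha_*\) uniformly.
    Outside an event whose probability tends to zero as \(j\to\infty\), if \(H_\xi\) is a table then \(\xi\) lies in a cell of level \(j\), consisting of tables, such that:
    \begin{enumerate}[label=(A-\arabic*)]
        \item \label{it:A1}
        for every table of the cell, the grid point of each of the \(D\) free coordinates is within \(2w\) of some \(\alpha_t\), \(\abs t\le n\), of its tangent trajectory;
        \item \label{it:A2}
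        for every \(\rho\)-wide box there are \(m\ge(2-\epsilon)n\) and \(f,g\in\cD\), with \(\cC^N\) norms at most \(\rho^{-5N}\), such that
        \[
            \Delta_t(f,g)=0\ \text{ for } t<m,\qquad \abs{\Delta_m(f,g)}\ge\rho^9e^{-2\chi(H_\xi)n}.
        \]
    \end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If \(\cL\) has essential spectral radius \(r_0\) on \(\fB\), then \((1-z\cL)^{-1}\), and with it every correlation series, is meromorphic for \(\abs z<1/r_0\).
    So it suffices to prove the first assertion.

    Fix \(N\) and rationals \(\theta,\chi_0>0\) with \(\theta<e^{-\chi_0}\).
    Let \(E\) be the set of \(\xi\) such that \(H_\xi\) is a table with \(\chi\le\chi_0\) which satisfies the conclusion of Proposition~\ref{prop:abs} for these \(N\) and \(\theta\).\footnote{This set is Borel, as \(C_t(f,g)\) depends continuously on the table. All events below are Borel or analytic.}
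    We must show that \(\nu(E)=0\).
    Suppose not, and take \(\epsilon\) small and \(j\) large.

    By Fubini there is \(\alpha_*\) for which the points of \(E\) lying in a cell as in Proposition~\ref{prop:cell} have measure at least \(\nu(E)/2\).
    The \emph{type} of a cell is the list of its grid points and interval lengths.
    Cells of one type are disjoint up to null sets.
    By \ref{it:A1}, any \(\xi\) belongs to such cells of at most \(n^{4R^4}\) types.
    Hence \(E\) has relative measure at least \(\beta=n^{-5R^4}\) in one of them.

    Choose a box in this cell at random.
    Applying the Cauchy--Schwarz inequality \(D\) times, all its corners lie in \(E\) with probability at least \(\beta^{2^D}\).
    This is \(e^{-o(n)}\), since \(2^D=n^{o(1)}\).
    The box fails to be \(\rho\)-wide with probability at most \(2D\rho\).
    So there is a \(\rho\)-wide box with all corners in \(E\).

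    Take \(f,g,m\) from \ref{it:A2} and let \(P\) be the product of the polynomials given by \eqref{eq:rec} at the \(2^D\) corners.
    It is monic of degree \(N_1=2^DN=o(n)\), and the absolute values of the coefficients of any monic factor of \(P\) sum to at most \(2^{N_1}\).
    Since \(\Delta_t(f,g)\) vanishes for \(t<m\),
    \[
        \rho^9e^{-2\chi_0n}\le\abs{\Delta_m(f,g)}=\abs{(P(S)\Delta)_{m-N_1}(f,g)}\le e^{o(n)}\theta^{(2-\epsilon)n}\rho^{-10N}.
    \]
    For small \(\epsilon\) and large \(n\) this contradicts \(\theta<e^{-\chi_0}\).
\end{proof}

\begin{remark}[resonance expansions]
    Theorem~\ref{thm:main} excludes any expansion of the correlations in finitely many resonances with error \(O(\theta^t)\), \(\theta<e^{-\chi}\), whether or not it comes from an operator.
    No locality, multiplier or density property of \(\fB\) is assumed, and the distributions may have any order.
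\end{remark}

\section{Discussion of typical trajectories}
\label{sec:discuss}

Fix a table.
We first recall some standard facts, all of which can be found in \cite[Chapters 3--7]{CM06}.
Along an unstable curve \(\alpha\) is comparable with arc length, and such curves have bounded length.
There are \(K,\lambda>1\) such that \(T^t\) cuts an unstable curve into at most \(K^t\) unstable curves and expands it by at least \(C^{-1}\lambda^t\).
On an unstable curve, the points with \(\cos\varphi\le\eta\), or whose next flight misses a scatterer by less than \(\eta\), have length \(O(\eta)\).
In Jacobi coordinates (transversal displacement, angle) the derivative along a trajectory is, up to sign, a product of the matrices
\begin{equation}
    \label{eq:jacobi}
    \begin{pmatrix}1&\ell\\0&1\end{pmatrix}\ \text{for a flight of length }\ell,
    \qquad
    \begin{pmatrix}1&0\\2\cK/\cos\varphi&1\end{pmatrix}\ \text{for a collision}.
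\end{equation}
Let \(W\) be a compact smooth unstable curve disjoint from \(\partial\cM\), with a smooth probability measure \(\bP\).
\begin{enumerate}[label=(F-\arabic*)]
    \item \label{it:F1}
    (Growth lemma and bounded distortion.)
    If a set \(B\) meets each homogeneous component of \(T^tW\) in length at most \(\eta\), then \(\bP(T^tx\in B)\le C\eta\), with \(C\) independent of \(t\).
    \item \label{it:F2}
    (Equidistribution and multiple mixing.)
    There is \(\vartheta<1\), independent of \(W\), such that if \(k\le3\) and the times \(0,t_1,\dots,t_k\) increase by at least \(\gamma\) at each step, then
    \[
        \Big|\int\prod_i u_i\circ T^{t_i}\,d\bP-\prod_i\frac{\mu(u_i)}{\mu(1)}\Big|\le C\vartheta^\gamma\prod_i\norm{u_i}_{\cC^1}.
    \]
    \item \label{it:F3}
    (Ergodicity and absolute continuity.)
    At \(\bP\)-almost every point, the exponential rate at which \(T^t\) expands \(W\) is \(\chi\).
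\end{enumerate}

A \emph{\(\kappa\)-trajectory} is a polygon in the plane whose vertices \(q_0,\dots,q_m\) lie on scatterers, at points with normals \(\nn(\alpha_i)\), and which obeys the law of reflection up to \(\kappa\le1\).
Precisely, the direction \(v_i\) leaving an interior vertex is within \(\kappa\) of the mirror image of \(v_{i-1}\), and \(\langle v_i,\nn(\alpha_i)\rangle\ge-\kappa\).
Consecutive vertices must lie on distinct scatterers, at distance at most twice the longest flight.
Edges may cross other scatterers.
The \emph{code} of the polygon lists its scatterers, up to a common translation, and a quarter of the circle containing each \(\alpha_i\).
Increasing \(K\), there are at most \(K^m\) codes with \(m\) vertices.

\begin{lemma}
    \label{lem:two-point}
    Consider two \(\kappa\)-trajectories on the same scatterers and write \([\,\cdot\,]\) for the difference between corresponding quantities.
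    Suppose that \(\abs{[\alpha_i]}\le\pi/2\) for all \(i\).
    If \(0<i<m\) and \(L=\min(i,m-i)\), then
    \[
        \abs{[\alpha_i]}\le CL^{-1/2}\big(\abs{[\alpha_0]}+\abs{[\alpha_m]}\big)+C\sqrt{m\kappa}.
    \]
\end{lemma}

\begin{proof}
    At an interior vertex, \(v_i-v_{i-1}\) is a non-negative multiple of the outer normal, up to \(O(\kappa)\).
    By convexity, \(\langle[q_i],[v_i]-[v_{i-1}]\rangle\ge-C\kappa\).
    For corresponding edges, of lengths \(\ell\) and \(\ell'\), we have \(\langle[q_{i+1}]-[q_i],[v_i]\rangle=\frac12(\ell+\ell')\abs{[v_i]}^2\).
    Summing by parts and absorbing the boundary terms gives \(\sum_i\abs{[v_i]}^2\le C(\abs{[q_0]}^2+\abs{[q_m]}^2+m\kappa)\).
    The law of reflection reads \(\arg v_i+\arg v_{i-1}=2\alpha_i+\pi+O(\kappa)\) modulo \(2\pi\), so \(\abs{[\alpha_i]}\le C(\abs{[v_i]}+\abs{[v_{i-1}]}+\kappa)\).
    Therefore
    \begin{equation}
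        \label{eq:energy}
        \sum\nolimits_{i=0}^m\abs{[\alpha_i]}^2\le C\big(\abs{[\alpha_0]}^2+\abs{[\alpha_m]}^2+m\kappa\big).
    \end{equation}
    For some \(1\le s\le L\), the two terms of index \(i\pm s\) contribute at most \(1/L\) of this sum.
    Apply \eqref{eq:energy} again to the polygon between these two vertices.
\end{proof}

The next lemma is in the spirit of the generic properties of Petkov and Stoyanov~\cite{PS92}.
A trajectory is \emph{simple} if it has no tangency and never hits the same point of \(\bT^2\) twice.

\begin{lemma}
    \label{lem:generic}
    For \(\nu\)-almost every \(\xi\) such that \(H_\xi\) is a table:
    \begin{enumerate}[label=(\roman*)]
        \item for almost every \(\alpha_*\), the tangent trajectory has no second tangency and the points \(q_*\), \(q_t\) are all distinct;
        \item for \(\mu\)-almost every \(z\), the trajectory of \(z\) is simple, and the only trajectories which pass through three of its collision points are itself and its reversal.
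    \end{enumerate}
\end{lemma}

\begin{proof}
    Each coincidence to be excluded is given locally by one of countably many smooth equations.
    It suffices to find, at each solution, a perturbation of \(H\) supported near one collision point along which the equation has non-zero derivative.
    Indeed this derivative depends only on the \(1\)-jet of the perturbation at that point, and the jets of two neighbouring bumps of any level span.
    So the derivative in some coordinate \(\xi_{j,k}\) is non-zero, such solutions are isolated on each line in that direction, and Fubini applies.
    A \emph{tilt} at a point is a perturbation which, to first order, fixes the point and rotates the normal.

    (i) Only countably many \(\alpha_*\) give a second tangency or a rational slope.
    For the others, list the points as \(q_*,q_1,q_{-1},q_2,q_{-2},\dots\).
    The first three are distinct.
    If the first repetition is at \(q_t\), tilt the boundary at the neighbouring collision on the side of the tangency.
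    This moves \(q_t\) with non-zero speed and leaves the earlier points of the list at rest.

    (ii) By \eqref{eq:jacobi}, the positions of any two collisions are local coordinates for a trajectory without tangencies.
    For any table, the trajectories which are not simple form countably many one-parameter families, so the pairs of boundary points lying on them form a null set.
    Hence, for almost every \(z\), each trajectory through two collision points of \(z\) is simple.

    Suppose that another trajectory shares three points with that of \(z\).
    Take on each the shortest segment containing these points.
    Along such a segment the middle one of the three points is a smooth function of the other two, with non-zero partial derivatives.
    A tilt at any interior collision changes this function, since there are no conjugate points.
    Each segment thus defines a surface of triples, and we must show that almost no point of the first surface lies in the second.

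    If one segment has a collision point which the other lacks, a tilt there moves one surface only, and we are done.
    Otherwise we may choose the three points again, to be consecutive collisions \(p,q,p'\) of \(z\), and repeat the argument.
    The case which remains is that both segments consist of just these points.
    If their middle points differ, tilt at \(q\).
    If not, then in the plane the second segment is, up to reversal, \(p+v,q,p'+v'\) with \(v,v'\in\bZ^2\) and, say, \(v\ne0\).
    We may assume that \(p-q\) has irrational slope.
    Raise the boundary at \(p\), so that \(p\) moves along its line to \(q\).
    This preserves the law of reflection for the first segment and breaks it, to first order, for the second.
\end{proof}

\section{Essential spectrum: an abstract result}
\label{sec:abstract}

Here we prove Proposition~\ref{prop:abs}.
Let \(F_M\) be the set of pairs for which some monic \(P\) of degree \(M\), with roots in the closed unit disc, satisfies \(\abs{(P(S)C)_t(f,g)}\le M\theta^t\) for all \(t\).
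It is closed, since these polynomials form a compact set.
Multiplying \(P\) by a power of the variable raises its degree without harming the bound.

Suppose that the series of a pair is meromorphic on a disc of radius larger than \(1/\theta\).
It has finitely many poles in \(\abs z\le1/\theta\), and none in \(\abs z<1\).
Take their reciprocals, with multiplicity, as the roots of \(P\).
Cauchy's estimate then shows that the pair lies in some \(F_M\).
By assumption, one of the \(F_M\) therefore contains all pairs \((f_0+f,g_0+g)\) with \(\norm f_{\cC^k},\norm g_{\cC^k}\le\eta\), for some \(f_0,g_0,k\) and \(\eta>0\).
By bilinearity, \(C_t(f,g)\) is an alternating sum of the values of \(C_t\) at four pairs of \(F_M\).
The product \(P\) of the four polynomials satisfies \(\abs{(P(S)C)_t(f,g)}\le 2^{3M+2}M\theta^t\).
Rescaling \(f\) and \(g\) gives \eqref{eq:rec} for a sufficiently large \(N\).
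\qed

\section{Mixed differences}
\label{sec:mixed}

In this section we prove Proposition~\ref{prop:cell}.
Let \(H=H_\xi\) be a table as in Lemma~\ref{lem:generic}.
Constants may depend on \(H\), and all statements are for large \(j\).

\subsection*{Choice of constants}
We use three time scales,
\[
    \sigma=\lfloor j/R^2\rfloor,\qquad \tau=\lfloor c_0j\rfloor,\qquad \gamma=\lceil C_0j\rceil,
\]
where \(c_0,C_0>0\) are such that \(K^{5\tau}\le w^{-1/100}\) and \(\vartheta^\gamma\le w^6\).
Note that \(\tau/\sigma\) is of order \(R^2\), whereas \(n/\tau\) is of order \(R\).
Fix an integer \(d\), independent of \(j\), with \(d\ge200\gamma/\tau\).
Fix \(L_0\) such that, along unstable curves, \(L_0\) or more iterates expand \(d\alpha\) by a factor of at least two.

Take \(z\) as in Lemma~\ref{lem:generic}(ii), with \(\abs\varphi<1\), and a closed rectangle \(G\subset\{\abs\varphi<1\}\) around it on which \(T,\dots,T^d\) are smooth.
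For two points of \(G\) on a common unstable curve, the \(\alpha\)-distance between their \(i\)-th images, \(0\le i<d\), is within a factor \(C_G\) of their distance.
Fix \(L\) so large that \(CL^{-1/2}\le(4C_G^2)^{-1}\) in Lemma~\ref{lem:two-point}.
Now shrink \(G\) so that the following hold for all \(z'\in G\).
\begin{enumerate}[label=(G-\arabic*)]
    \item \label{it:G1}
    The collision points of \(T^iz'\), \(-L_0\le i\le d+L_0\), are separated by a fixed distance.
    \item \label{it:G2}
    Suppose that a trajectory, of a table \(w^4\)-close to \(H\) in \(\cC^3\), passes within \(O(w)\) of the collision points of three of the \(T^iz'\), \(0\le i<d\), during \(L+2\) flights.
    Then these passages are collisions within \(O(w)\) of those \(T^iz'\) or of their reversals.
\end{enumerate}
The first is possible because the trajectory of \(z\) is simple.
For the second, any limit of such trajectories, as \(G\) shrinks and \(w\to0\), passes through three collision points of \(z\).
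It is therefore the trajectory of \(z\) or its reversal.
So, for small \(G\), the passages are collisions joined by the same itinerary as those of \(z'\).
The positions of two of them are local coordinates, which gives the bound \(O(w)\).

\subsection*{The tangent trajectory}
Let \(\Lambda_t=\abs{d\alpha_t/d\alpha_*}\).
A \emph{short polygon} is a \(w^4\)-trajectory of \(H\) with at most \(2\tau\) vertices.
It \emph{meets} \(q_t\) if it has a vertex \(q(\alpha)\) with \(\abs{\alpha-\alpha_t}\le4w\).

\begin{lemma}
    \label{lem:typical}
    Outside an event whose probability tends to zero, the tangent trajectory has the following properties for \(\abs t\le2n\).
    Those stated for the forward half also hold for the reversed backward half.
    \begin{enumerate}[label=(P-\arabic*)]
        \item \label{it:P1}
        We have \(\cos\varphi_t\ge n^{-3}\) and, apart from the tangency at \(q_*\), no flight misses a scatterer by less than \(n^{-3}\).
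        \item \label{it:P2}
        We have \(\Lambda_t=e^{\chi t+o(n)}\) and \(\Lambda_{t+k}\le w^{-1/50}\Lambda_t\) for \(t\ge1\) and \(0\le k\le4\tau\).
        \item \label{it:P3}
        For \(1\le i\le I=\lfloor n/\sigma\rfloor-1\) there is \(l_i\in[i\sigma,(i+\frac12)\sigma]\) with \(x_{l_i}\in G\).
        We call \(\{l_i,\dots,l_i+d-1\}\) a \emph{cluster}.
        \item \label{it:P4}
        If \(l\) is in a cluster, then \(q_l\) is at distance at least \(w^{1/4}\) from \(q_*\) and from every other \(q_t\), in either half.
        \item \label{it:P5}
        No short polygon meets three points of one cluster at vertices which are mutually at least \(L\) edges apart.
        \item \label{it:P6}
        No short polygon meets \(q_{t_1},q_{t_2},q_{t_3}\) if the times \(0,t_1,t_2,t_3\) increase by at least \(\gamma\) at each step.
    \end{enumerate}
\end{lemma}

\begin{proof}
    At first we fix the table and vary \(\alpha_*\).
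    Up to arbitrarily small measure, \(\alpha_*\) ranges over finitely many closed arcs on which \(x_{\pm1}\) and \(x_{\pm2}\) depend smoothly on it.
    On each arc, \(x_1\) and the reversal of \(x_{-1}\) trace unstable curves to which \ref{it:F1}--\ref{it:F3} apply.

    \textbf{\ref{it:P1}:}
    By \ref{it:F1} this fails with probability \(O(n^{-3})\) at each time.

    \textbf{\ref{it:P2}:}
    The first claim is \ref{it:F3}.
    The image of a component under \(T^k\) has length \(O(K^{4\tau})\), so the points expanded by more than \(w^{-1/50}\) have length \(O(w^{1/100})\).
    Now use \ref{it:F1} and sum over \(t\) and \(k\).

    \textbf{\ref{it:P3}:}
    Take a smooth \(u\ge0\), not identically zero, supported in \(G\).
    Sum \(u(x_t)\) over about \(\sqrt\sigma/2\) times of the interval, spaced by \(\sqrt\sigma\).
    By \ref{it:F2} the mean is of order \(\sqrt\sigma\) and the variance is \(O(\sqrt\sigma)\).
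    So each of the \(O(R^3)\) intervals fails with probability \(O(\sigma^{-1/2})\).

    \textbf{\ref{it:P5}:}
    Fix the first time \(l\) of the cluster, three of its times, and a code with three marked vertices.
    Suppose that two points of \(G\), at distance \(\eta\) on the same component at time \(l\), both admit such a polygon.
    Lemma~\ref{lem:two-point} gives \(\eta/C_G\le\eta/(2C_G)+O(w)\), so \(\eta=O(w)\).
    By \ref{it:F1} the total probability is \(O(nK^{3\tau}w)\).

    \textbf{\ref{it:P6}:}
    By Lemma~\ref{lem:two-point}, the triples of points met by short polygons are covered by \(O(K^{3\tau}w^{-2})\) cubes of side \(O(w)\).
    By \ref{it:F2}, \((\alpha_{t_1},\alpha_{t_2},\alpha_{t_3})\) lies in a given cube with probability \(O(w^3+\vartheta^\gamma w^{-3})=O(w^3)\).
    The total is \(O(n^3K^{3\tau}w)\).

    \textbf{\ref{it:P4}:}
    If \(1\le s\le t-L_0\), then \(\abs{d\alpha_s/d\alpha_t}\le\frac12\) on each component at time \(t\).
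    By \ref{it:F1}, \(q_s\) and \(q_t\) are within \(n^{-3}\) with probability \(O(n^{-3})\).
    Together with \ref{it:G1}, this deals with pairs in the same half.
    The same argument for large \(\abs t\), and Lemma~\ref{lem:generic}(i) for the other \(t\), show that with probability tending to one
    \begin{equation}
        \label{eq:start}
        \text{each of \(q_*,q_1,q_2\) is at distance at least \(n^{-3}\) from all the other points.}
    \end{equation}

    To separate the two halves we use the randomness of the table.
    We may restrict \(H_\xi\) to a compact set of tables, so that the constants in this step are uniform.
    Consider a collision at which \(\psi_{j,k}'=1\).
    The bump displaces the boundary there by \(\nn'+O(w_j)\nn\) per unit amplitude.
    For a fixed incoming line, the derivative of the outgoing line with respect to the amplitude is therefore, in Jacobi coordinates,
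    \begin{equation}
        \label{eq:kick}
        \big(O(w_j),\ \pm2\cK+O(w_j/\cos\varphi)\big).
    \end{equation}
    Take a level \(j'\) with \(w_{j'}\) comparable to \(n^{-10}\).
    Then \(A_{j'}\) is smaller than any power of \(1/n\) but larger than \(e^{-(\log n)^2}\).
    Fix \(\alpha_*\), two grid points \(k_1,k_2\) of this level, and all coordinates of \(\xi\) except the corresponding two.
    Consider the values of these two for which \ref{it:P1} and \eqref{eq:start} hold and \(\abs{\alpha_i-k_i}\le w_{j'}/2\) for \(i=1,2\).

    The trajectory then comes near the two bumps at times \(1\) and \(2\) only.
    So its backward half is the same for all these values, and after time \(2\) it is a trajectory of one fixed table.
    By \eqref{eq:kick} and \eqref{eq:jacobi}, the line leaving \(q_2\) depends on the two amplitudes with Jacobian bounded away from zero.
    The dependence is injective, since the first two derivatives are polynomial in \(n\) and the amplitudes are at most \(A_{j'}\).
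    By invariance of \(\mu\), the lines which lead within \(2n\) steps to a collision \(w^{1/4}\)-close to a backward point have measure \(O(n^2w^{1/4})\).
    The conditional probability of this event is thus \(O(n^2w^{1/4}A_{j'}^{-2})\).
    Its sum over the \(O(n^{20})\) pairs \(k_1,k_2\) tends to zero.
\end{proof}

From now on we assume \ref{it:P1}--\ref{it:P6}.
We shall linearise along the tangent trajectory, which is justified as follows.
The matrices \eqref{eq:jacobi} have non-negative entries.
By \ref{it:P1}, their product between times \(0<t<t'\) has norm \(\Lambda_{t'}/\Lambda_t\), and expands every non-negative vector by this amount, up to factors \(n^{O(1)}\).
Suppose that another trajectory, and its table, are within \(\eta\) of ours, where \(\eta\) is smaller than any power of \(1/n\).
Each entry of each matrix then changes by a relative error \(n^{O(1)}\eta\).
As there are no cancellations, so does each entry of the product.
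By a continuity argument, displacements obey the linear estimates for as long as these predict them to be of size at most \(\eta\).

\subsection*{The cell}
Let \(b=l_I\), let \(-a\) be the corresponding time of the backward half, and put \(m=a+b-1=2n-o(n)\).
This is the number of flights from \(x_{-a}\) to \(x_b\).
The \emph{marked} times are those in the clusters of either half with \(i<I\).
Their number satisfies
\begin{equation}
    \label{eq:D}
    d\,(m/\sigma-3)\le D\le R^4 .
\end{equation}
For each marked \(l\), take the bump of level \(j\) whose grid point is nearest to \(\alpha_l\).
Let its coordinate range over a dyadic interval containing the present value, of length between \(\delta_l/(2A_j)\) and \(\delta_l/A_j\), where
\[
    \delta_l=\rho^2e^{-\chi(n-\abs l)}.
\]
This defines the cell.
We denote by \(s_l\) the change of amplitude, so \(\abs{s_l}\le\delta_l\).
The tables of the cell are exponentially close to \(H\) in \(\cC^3\).
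Changing \(s_l\) alters the scatterers only inside the \emph{window} \(V_l\), defined as the \(\rho\)-neighbourhood of the arc \(\{q(\alpha):\abs{\alpha-\alpha_l}\le3w\}\).

\begin{lemma}
    \label{lem:isolation}
    Let \(y\) be a trajectory of \(m\) flights, in a table of the cell, which starts within \(w\) of \(x_{-a}\) and visits every window.
    Then \(y\) stays within \(w^{1/3}\) of the tangent trajectory and has the same sequence of collisions, except possibly for one extra collision near \(q_*\).
\end{lemma}

\begin{proof}
    A visit to \(V_l\) is either a collision with \(\abs{\alpha-\alpha_l}\le4w\), or a flight which is within \(O(\rho)\) of being tangent at such a point.
    In the second case we may insert a vertex there.
    So any \(\tau\) flights of \(y\), with up to five chosen visits, give a short polygon which meets the corresponding points \(q_l\).

    Call a collision of \(y\) \emph{aligned} if it is within \(O(w)\), with the constant of \ref{it:G2}, of \(x_l\) or its reversal for some cluster time \(l\).
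    The starting point counts as aligned.
    From an aligned collision, \(y\) follows the tangent trajectory or its reversal within \(w^{1/3}\), for \(3\tau\) flights in either direction.
    Indeed, by \ref{it:P2}, distances grow by at most \(n^{O(1)}w^{-1/50}\) on each side of the tangency, and an extra collision there replaces the distance by at most a multiple of its square root.
    By \ref{it:P1} and \ref{it:P4}, during these flights \(y\) visits only the windows of the stretch which it follows.

    Cut \(y\) into blocks of between \(\tau/2\) and \(\tau\) flights.
    A block of \(\ell\) flights which contains an aligned collision visits at most \(d(\ell/\sigma+3)\) windows.

    Consider now a block with no aligned collision.
    It visits at most four windows of any one cluster.
    Otherwise take visits to five of them, in order along \(y\).
    By \ref{it:G2}, neither the first three nor the last three occur within \(L+2\) flights.
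    Then the first, third and fifth contradict \ref{it:P5}.
    Furthermore, by \ref{it:P6}, the times of the windows visited in the block are covered by three intervals of length \(\gamma\) in each half.
    They therefore belong to at most \(12\gamma/\sigma\) clusters.
    The block visits at most \(48\gamma/\sigma\le d\ell/(2\sigma)\) windows.

    If there were even one block of the second kind, \(y\) would visit at most
    \[
        d\Big(\frac m\sigma+\frac{6m}\tau-\frac\tau{4\sigma}\Big)
    \]
    windows.
    As \(m/\tau=O(R)\) and \(\tau/\sigma\) is of order \(R^2\), this contradicts \eqref{eq:D}.
    So every block contains an aligned collision, and each such collision lies within the \(3\tau\) flights controlled by the previous one.
    By \ref{it:P4}, its cluster time \(l\) is the expected one.
    So is its orientation, since otherwise \(q_{l-1}\) and \(q_{l+1}\) would be within \(O(w^{1/3})\).
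    The lemma follows by induction from the starting point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
    Describe a line near the tangent line by its signed distance \(p\) from the grazed scatterer, positive if it misses, and by the angle \(\omega\) through which it has turned.
    The measure \(dp\,d\omega\) on lines corresponds to \(\mu\).
    For \(\abs p,\abs\omega\le\rho e^{-\chi n}\) and amplitudes \(s=(s_l)\) in the cell, continue this line to a polygon in both directions, ignoring the grazed scatterer at \(q_*\).
    Let \(u\) and \(v\) be its \(\alpha\)-coordinates at times \(b\) and \(-a\).

    By \ref{it:P2}, these polygons stay within \(\rho e^{o(n)}\) of the tangent trajectory.
    Taking \(p=\omega=0\) proves \ref{it:A1}.
    The Jacobi vector of \(\partial_p\) is \((1,0)\) for both halves.
    That of \(\partial_\omega\) is \((0,1)\) for one half and \((0,-1)\) for the other.
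    Orienting \(u\), \(v\) and \(\omega\) suitably, we find that
    \begin{equation}
        \label{eq:signs}
        \partial_pu,\quad \partial_\omega u,\quad \partial_pv,\quad -\partial_\omega v
        \quad\text{are positive and equal to } e^{\chi n+o(n)}.
    \end{equation}
    By \ref{it:P4} each bump is met once only, so \(u\) depends only on the \(s_l\) with \(l>0\), and \(v\) on those with \(l<0\).
    By \eqref{eq:kick}, the corresponding derivatives have constant sign and modulus \(e^{\chi(n-\abs l)+o(n)}\).
    All these derivatives are constant up to a relative error \(\rho e^{o(n)}\).

    Take a \(\rho\)-wide box.
    Let \(s^0\) be the corner at which each amplitude has the value that makes \(u\) or \(v\) smaller.
    Let \(f,g\ge0\) be supported in the balls of radius \(2\rho^4\) around the collisions at times \(-a\) and \(b\) of the tangent trajectory of this corner, and equal to one on the balls of half that radius.
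    We may take them in \(\cD\), with \(\cC^N\) norms at most \(\rho^{-5N}\).
    All the tables and their measures agree on the support of \(f\).
    So, with \(T_e\) the collision map of the corner \(e\),
    \[
        \Delta_t(f,g)=\int f(x)\sum\nolimits_e(-1)^{\abs e}g(T_e^tx)\,d\mu(x).
    \]

    Suppose that the first \(t\) flights from \(x\), in the table \(e\), avoid some window.
    Changing the coordinate of \(e\) belonging to the first avoided window leaves the trajectory unchanged and reverses the sign.
    These terms cancel in pairs, and only trajectories which visit every window remain.
    If \(t\le m\), Lemma~\ref{lem:isolation} applies to them once they are continued to \(m\) flights.
    By \ref{it:P4}, such a trajectory can be in the support of \(g\) at time \(t\) only if \(t=m\) and it has no extra collision.
    In particular \(\Delta_t(f,g)=0\) for \(t<m\).

    Consider a trajectory which contributes at time \(m\), at the corner \(s\).
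    Its endpoints are within \(\rho^2e^{o(n)}\) of \((u,v)(0,0,s)\).
    By \eqref{eq:signs} and the inverse function theorem, they are the endpoints of one of our polygons \((p,\omega,s)\).
    By Lemma~\ref{lem:two-point}, applied to this table with \(\kappa=0\), the trajectory is that polygon.
    As there is no extra collision, \(p\ge0\).
    The mean value theorem gives
    \begin{align*}
        u(p,\omega,s)-u(0,0,s^0)&=c_1p+c_2\omega+U,\\
        v(p,\omega,s)-v(0,0,s^0)&=c_3p-c_4\omega+U',
    \end{align*}
    where the \(c_i=e^{\chi n+o(n)}\) are positive and \(U,U'\ge0\).
    The left sides are at most \(2\rho^4\) in modulus.
    Eliminating \(\omega\) and using \(p\ge0\), we get \(U+U'\le\rho^4e^{o(n)}\).
    On the other hand, the box is \(\rho\)-wide, so \(U+U'\ge\rho^3e^{-o(n)}\) unless \(s=s^0\).

    Thus only the corner \(s^0\) contributes, and all its contributions have the same sign.
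    They include the lines with \(0<p,\omega<\rho^{9/2}e^{-\chi n}\).
    These give true trajectories which visit every window and have \(f=g=1\) at their ends.
    Hence \(\abs{\Delta_m(f,g)}\ge\rho^9e^{-2\chi n}\), which is \ref{it:A2}.
\end{proof}

\section{An example}
\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
    The images of the discontinuity \(\bT^1\times\{c\}\) are the infinitely many distinct circles \(\bT^1\times\{2^kc\}\).
    A Markov partition, in the sense of \cite[\S3]{BCC23}, would have to contain them all in its boundary, which has finite length.
    So \(\cF\) is not Markov.

    Write \(h(x,y)=\sum_kh_k(y)e^{2\pi ikx}\).
    The transfer operator with weight \(\abs{\det D\cF}^{-1}\) acts by
    \[
        (\cL h)_k(y)=\tfrac12\sum\nolimits_{2y'=y}h_{\mathsf m(y')k}(y').
    \]
    For an integer \(r\ge1\), consider the space with norm \(\norm{h_0}_{\cC^r}+\sum_{k\ne0}\abs k^r\norm{h_k}_{BV}\).
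    It contains \(\cC^\infty\) and embeds in \(BV\cap L^\infty\).
    On \(h_0\) the operator is that of the doubling map, whose spectral radius on \(\cC^r\) functions of mean zero is at most \(2^{-r}\).
    For \(k\ne0\) we have \(\norm{(\cL h)_k}_{BV}\le C(\norm{h_{2k}}_{BV}+\norm{h_{3k}}_{BV})\), with \(C\) an absolute constant.
    So \(\cL\) has norm at most \(2C2^{-r}\) on \(\{h_0=0\}\), and the essential spectral radius tends to zero as \(r\to\infty\).

    The zeta function is \(\zeta_c(z)=\exp\sum_t\frac{z^t}t\sum_{\cF^tp=p}\abs{\det D\cF^t(p)}^{-1}\).
    The inner sum equals \(2^{-t}\sum_y(1-1/\mathsf m_t(y))\), where \(y\) ranges over the fixed points of \(y\mapsto2^ty\) and \(\mathsf m_t(y)=\prod_{i<t}\mathsf m(2^iy)\).
    Since \(\mathsf m\) is monotone in \(c\) and periodic points are dense, different values of \(c\) give different zeta functions.
    The Jacobian \(2^t\mathsf m_t(y)\) divides \(12^t\), so the Euler product shows that \(\zeta_c(12z)\) has integer coefficients.
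    By Borel's theorem~\cite{Borel}, such a series is rational if it is meromorphic on a disc of radius larger than one.
    Only countably many rational functions have integer Taylor coefficients.
\end{proof}

\begin{remark}[proper discontinuities]
    The lower side of the arc \([\frac14,\frac34]\times\{c\}\) is a proper discontinuity in the sense of~\cite{BCC23}, with \(\alpha_k=2^{k-1}\) and \(\Lambda_{BV}=\frac12\) in the notation used there.
    So Theorem~1 of that paper needs a further hypothesis.
    Here both sides of the discontinuity are mapped onto the same circle, and their contributions to the functional \(\ell_1\) cancel.
    This cannot happen when the images of the two sides are essentially disjoint, as they are in the three examples of~\cite{BCC23}.
\end{remark}

\begin{remark}[notions of resonance]
    Question~3 of~\cite{BCC23} concerns the relation between spectra, correlations and zeta functions.
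    Theorem~\ref{thm:example} shows that a full resonance spectrum does not imply that the zeta function is meromorphic in the plane.
    The example does not decide the analogous question for the dynamical determinant.
\end{remark}

\end{document}
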